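\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{note}[thm]{Notes}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\I}{{\mathscr I}}
\renewcommand{\P}{{\mathscr P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[]{Jumping Schemes on Principally Polarized Abelian Surfaces by a Degree Count}
\author{Claude}
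\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Maciocia's classification of the cohomology jumping
schemes of twisted ideal sheaves on an irreducible principally polarized abelian
surface $(\T,\ell)$. One count of degrees replaces the induction on length.
Several entries of the classification need correcting, and we prove the
corrected statements. We also show that no integral curve of class $2\ell$,
smooth or singular, has a $g^1_3$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a finite subscheme of an irreducible principally polarized abelian
surface $(\T,\ell)$. Which translates of $|\ell|$ and $|2\ell|$ contain more
curves through $X$ than a general translate does? The answer is encoded in the
Fourier-Mukai transforms of $L\I_X$ and $L^2\I_X$, where $c_1(L)=\ell$. The main
result of Maciocia's paper \cite{Mac} is the classification of these transforms
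and their jumping schemes for all $X$. It is proved there by adding one point at
a time, with separate analyses for lengths one to seven.

The proof given here needs no induction. The first Chern class of the transform
of $L^2\I_X$ has three parts, coming from its zeroth cohomology sheaf and from
the torsion and the torsion-free quotient of its first. We show directly that
each part is zero or effective. A curve on $\T$ has degree at least $2$, and the
three degrees add up to $4$. Very few possibilities remain, and Bogomolov's
inequality sorts them out for all lengths greater than four at once.

Some statements of \cite{Mac} are false as printed. The principal ones are the
criterion in Theorem 9.2(4), Theorem 10.1 when $\T$ contains an elliptic curve of
degree $2$, and the second assertion of Theorem 12.1. Notes \ref{n:corr} and
\ref{n:g13} list the changes we make and show why each is forced.

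The paper is arranged as follows. Sections one and two collect standard facts.
Section three contains the three lemmas behind the degree count and settles the
case of $|\ell|$. Section four treats subschemes of a theta divisor, and
sections five to seven treat all the others. Section eight gives the
applications to $g^1_3$'s and to singular divisors. The classification is
tabulated in the appendix. No result of \cite{Mac} is assumed.

Several of the ideas have earlier sources. Exploiting a first Chern class of
minimal degree is a method of Yoshioka \cite{Yosh}. The closest work is that of
Maciocia and Meachan \cite{MM}, who combine such degree considerations with
Bogomolov's inequality to find the Bridgeland walls for $L^2\I_X$ in Picard
number one, drawing on computations from \cite{Mac}; see also \cite{LR}. The
Chern characters in cases (a) and (b) of Theorem \ref{t:tors} are visible in
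their list. Here we need neither stability conditions nor a hypothesis on the
Picard number. The transforms of line bundles on a curve go back to Mukai
\cite{MukDual}, and the results for $|\ell|$ are essentially in \cite{MukFF}.
The restriction sequence in section four and the use of specialization in section
five are taken from \cite{Mac}. Section eight joins Lazarsfeld's kernel bundle
\cite{Laz} to the argument that a four-torus has no instantons of charge one
\cite{BvB}.

\section{The linear systems $|\ell|$ and $|2\ell|$}

We work over $\C$ and refer to \cite{BL} for abelian surfaces. Fix a symmetric
theta divisor $D$. It is a smooth curve of genus $2$ with Jacobian $\T$. Omitting
tensor product signs, put
\[D_a=D+a,\qquad L_a=\OO(D_a),\qquad L=L_0,\qquad \P_a=L_aL^{-1}.\]
The map $a\mapsto\P_a$ identifies $\T$ with $\Pic^0\T$, and $H^0(L_a)$ is spanned
by an equation $\theta_a$ of $D_a$. Following \cite{Mac}, we call the curves
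$D_a$ \emph{lines}, their subschemes \emph{collinear}, and sums of two lines
\emph{Kummer divisors}. Distinct lines meet in length $2$.

The letter $X$ denotes a non-empty $0$-scheme, $n=|X|$ is its length, and
$\sigma\in\T$ is the sum of its points, with multiplicity. For $n=1,\dots,5$ we
also write $P=\{p\}$, $Q$, $Y$, $Z$, $W$.

The \emph{degree} of a divisor class $c$ is $c\cdot\ell$, and for a sheaf $E$ we
put $d(E)=c_1(E)\cdot\ell$. Chern characters are written $(r,c_1,\chi)$. The
degree of a rank $1$ sheaf $N$ \emph{on a curve} $B$ is
$\deg N=\chi(N)-\chi(\OO_B)$. If $E$ is torsion-free and $\mu$-semistable of rank
$r$, then Bogomolov's inequality \cite[Theorem 3.4.1]{HL} and the Hodge Index
Theorem give
\begin{equation}\label{e:bog}
2r\chi(E)\leq c_1(E)^2\leq d(E)^2/2.
\end{equation}
Recall that effective divisors on $\T$ are nef, that ample classes are effective,
and that a class of square $0$ and positive degree is a multiple of the class of
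an elliptic curve.

\begin{lemma}\label{l:curves}
A non-zero effective divisor $B$ has degree at least $2$. If its degree is $2$,
it is a line or an elliptic curve.
\end{lemma}
\begin{proof}
The number $B^2$ is even and $0\leq 2B^2\leq(B\cdot\ell)^2$. A divisor of degree
$1$ would therefore be an elliptic curve, and $D$ would map isomorphically to the
elliptic curve $\T/B$, which is absurd. So a divisor of degree $2$ is integral.
Either $B^2=0$ and $B$ is elliptic, or equality holds in the Hodge Index Theorem
and $B$ has class $\ell$.
\end{proof}

For a line bundle $N$ on $D_v$, let $\Sigma N\in\T$ be the sum of the points of a
divisor representing it. By Abel's Theorem, $\deg N$ and $\Sigma N$ determine
$N$. We have
\begin{equation}\label{e:abel}
\Sigma(L_c|_{D_v})=c+v,\qquad\text{and hence}\qquad\Sigma(\P_a|_{D_v})=a,
\end{equation}
because for general $c$ and $v$ the involution $x\mapsto c+v-x$ exchanges the two
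points of $D_c\cap D_v$.

\section{The Fourier-Mukai Transform}

Put $\delta(x,a)=x-a$ and let $\P=\delta^*L\otimes(L^{-1}\boxtimes L^{-1})$ be
the Poincar\'e bundle on $\T\times\T$. Let
$\Phi(E)=\mathbf{R}p_{2*}(p_1^*E\otimes\P)$, with cohomology sheaves $\Phi^j(E)$.
(With these identifications some of our signs differ from those of \cite{Mac}.)
We use the following results of Mukai \cite{MukDual,MukFF}.
\begin{enumerate}
\item $\Phi$ is an autoequivalence of $D^b(\T)$, and $\Phi\circ\Phi\cong(-1)^*[-2]$.
\item $\Phi(E\P_a)$ is the pull-back of $\Phi(E)$ by $x\mapsto x+a$.
\item $\Phi(\OO_a)=\P_a$, \ $\Phi(\P_a)=\OO_{-a}[-2]$, \
$\Phi(L_a)=L_{-a}^{-1}$ \ and \ $\Phi(L_a^{-1})=L_a[-2]$.
\item If $\ch(E)=(r,c,\chi)$ then $\ch\Phi(E)=(\chi,-\hat c,r)$, where
$c\mapsto\hat c$ is an isometry fixing $\ell$.
\end{enumerate}
For a sheaf $E$, the sheaf $\Phi^0(E)$ is torsion-free. If $H^j(E\P_a)=0$ for all
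$a$ and all $j\neq1$, then $\Phi(E)[1]$ is a vector bundle.

For $i=1,2$ put $V_i=\Phi(L^i)$, $H_X=\Phi(\OO_X)$ and
$R^j_i(X)=\Phi^j(L^i\I_X)$. The bundle $H_X$ is an iterated extension of the
$\P_x$ with $x\in X$, so $\det H_X=\P_\sigma$. We have $R^2_i(X)=0$ and an exact
sequence
\begin{equation}\label{e:str}
0\lra R^0_i(X)\lra V_i\lra H_X\lra R^1_i(X)\lra0.
\end{equation}
Thus $R^0_i(X)$ is reflexive, hence locally-free, and
\begin{equation}\label{e:ch}
\ch R^1_i(X)-\ch R^0_i(X)=(n-i^2,\ i\ell,\ -1).
\end{equation}
If $X'\subset X$ then $R^1_i(X')$ is a quotient of $R^1_i(X)$.

\section{Cohomology Jumping Schemes}

\begin{definition}
The \emph{jumping scheme} $S_i(X)$ is the determinantal scheme on which
$V_i\to H_X$ falls below its generic rank.
\end{definition}

Its ideal is the first non-zero Fitting ideal of $R^1_i(X)$. The fibre of
$R^1_i(X)$ at $a$ is $H^1(L^i\P_a\I_X)$, so the points of $S_i(X)$ are those
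where $h^0(L^i\P_a\I_X)$ exceeds its generic value. We recall the Hilbert-Burch
Theorem: if $0\to\OO^m\to\OO^{m+1}\to\I_{X'}\to0$ locally resolves the ideal of a
$0$-scheme, the maximal minors of the first map generate $\I_{X'}$. In
particular, $S_i(X)=X'$ when $R^1_i(X)$ is locally the sum of $\I_{X'}$ and a
free sheaf.

\begin{lemma}\label{l:quot}
Let $F$ be a quotient of $R^1_i(X)$ which is not of finite length. Then $c_1(F)$
is the class of a non-zero effective divisor, so $d(F)\geq2$. If $F$ is
torsion-free and $d(F)=2$, then $F$ is $\mu$-stable.
\end{lemma}
\begin{proof}
Since $R^1_i(X)$ is the top cohomology sheaf of the transform,
\[\Hom(R^1_i(X),\P_a)=\Hom(\Phi(L^i\I_X)[1],\Phi(\OO_a))
=\Ext^{-1}(L^i\I_X,\OO_a)=0.\]
The filtration of $H_X$ induces a filtration $F_j$ of $F$ in which each factor is
either some $\P_x$ or a torsion sheaf. So $c_1(F)$ is effective or zero. If it is
zero, the torsion factors have finite length, and there is a last factor
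$F_j/F_{j-1}$ of the form $\P_x$. As $F/F_j$ has finite length,
$\Ext^1(F/F_j,\P_x)=0$. Hence $F_j\to\P_x$ extends to $F$, a contradiction. For
the last statement, apply the first to the torsion-free quotients of $F$.
\end{proof}

\begin{lemma}\label{l:sub}
If $K\subset R^0_2(X)$ has rank $k>0$, then $-c_1(K)$ is ample and $-d(K)>k$.
\end{lemma}
\begin{proof}
Let $[2]$ denote multiplication by $2$. Since
$p_1^*L^2\otimes(1\times[2])^*\P\cong\delta^*L^2\otimes p_2^*L^{-2}$, we have
$[2]^*V_2\otimes L^2\cong H^0(L^2)\otimes\OO$. At a general point $b$, the fibre
of the subsheaf $K'=[2]^*K\otimes L^2$ consists of sections of $L^2$ which vanish
on $X-b$. No non-zero section vanishes on all translates of $X$, so this fibre
varies with $b$. Its Pl\"ucker coordinates therefore include two independent
sections of $(\det K')^{-1}$. Hence $-c_1(K')=-4c_1(K)-2k\ell$ is effective and
non-zero, which gives both claims.
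\end{proof}

\begin{lemma}\label{l:tors}
Suppose that $R^0_i(X)=0$, and let $S\neq0$ be a torsion subsheaf of $R^1_i(X)$.
Then $\hat S=\Phi(S)[1]$ is a sheaf with a non-zero map to $L^i\I_{-X}$, and
$\chi(S)<0$. In particular, $S$ is pure of dimension $1$.
\end{lemma}
\begin{proof}
By inversion, $\Phi(R^1_i(X))=L^i\I_{-X}[-1]$. So
$\Phi^0(S)\subset\Phi^0(R^1_i(X))=0$, while $\Phi^2(S)=0$ for reasons of
dimension. The inclusion of $S$ transforms into the required map. Its target is
torsion-free, so the rank $-\chi(S)$ of $\hat S$ is positive.
\end{proof}

\begin{prop}\label{p:one}
For every $X$ we have $R^0_1(X)=0$, and the following hold.
\begin{enumerate}
\item $R^1_1(P)=\P_p|_{D_p}$ and $S_1(P)=D_p$.
\item If $n\geq2$, then $R^1_1(X)$ is torsion-free and $\mu$-stable, with Chern
character $(n-1,\ell,-1)$.
\item $S_1(Q)$ has length $2$ and $R^1_1(Q)=L_\sigma\I_{S_1(Q)}$. In particular,
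every $Q$ is collinear. If $Q=\{p,q\}$ is reduced, $S_1(Q)=D_p\cap D_q$.
\item If $n\geq3$, then $S_1(X)$ is the reduced point $v$ when $X\subset D_v$,
and is empty when $X$ is not collinear.
\end{enumerate}
\end{prop}
\begin{proof}
A general line misses $X$, so $R^0_1(X)=0$. For $X=P$, the middle map
$L^{-1}\to\P_p$ of \eqref{e:str} is $\theta_p$. This gives (1) and the last part
of (3). If $n\geq2$, the torsion-free quotient of $R^1_1(X)$ accounts for its
whole degree $2$, by Lemma \ref{l:quot}. So the torsion has finite length, and is
zero by Lemma \ref{l:tors}. This proves (2), and (3) follows on computing $\det$
and $\chi$.

The points of $S_1(X)$ are the $v$ with $X\subset D_v$. For such a $v$, and
$n\geq3$, we have $0\to\P_{-v}\to L\I_X\to N\to0$ with $N$ a line bundle of
negative degree on $D_v$. Hence $R^1_1(X)$ is the kernel of a surjection from the
vector bundle $\Phi^1(N)$ to $\OO_v$, which proves (4).
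\end{proof}

\section{Collinear subschemes}

\begin{thm}\label{t:col}
Suppose that $X\subset D_v$.
\begin{enumerate}
\item If $n=1$, then $R^1_2(X)=0$ and $R^0_2(X)$ is a $\mu$-stable bundle of rank $3$.
\item If $n=2$, then $R^1_2(X)=\OO_\sigma$ and $R^0_2(X)$ is an extension of
$L_{\sigma-v}^{-1}$ by $L_v^{-1}$.
\item If $n\geq3$, then $R^0_2(X)=L_v^{-1}$. The sheaf $R^1_2(X)$ is a degree $1$
line bundle on $D_{\sigma-v}$ for $n=3$, is $L_{\sigma-v}\I_{\sigma-2v}$ for
$n=4$, and is a $\mu$-stable bundle with Chern character $(n-3,\ell,0)$ for
$n\geq5$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $N=L^2|_{D_v}(-X)$, so that $\deg N=4-n$ and $\Sigma N=2v-\sigma$.
Transforming $0\to L_{-v}\to L^2\I_X\to N\to0$ gives
\[0\lra L_v^{-1}\lra R^0_2(X)\lra\Phi^0(N)\lra0\qquad\text{and}\qquad
R^1_2(X)=\Phi^1(N).\]
If $n=1$ then $\Phi^1(N)=0$, and $R^0_2(X)$ has rank $3$ and slope $-4/3$. By
Lemma \ref{l:sub}, its subsheaves of smaller rank have slope at most $-3/2$. If
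$n=2$ then \eqref{e:abel} gives $0\to\P_{-\sigma}\to L_{v-\sigma}\to N\to0$,
whose transform yields (2).

If $n\geq3$, a general $N\P_a$ has no sections, so $\Phi^0(N)=0$. By
\eqref{e:ch}, $\Phi^1(N)$ has Chern character $(n-3,\ell,0)$. For $n=3$ it is
supported where $N\P_a\cong\OO(x)$ for some $x\in D_v$, that is, on
$D_{\sigma-v}$. It has no subsheaf of finite length, since inversion gives
$\Phi^0(\Phi^1(N))=0$. So it is a line bundle on $D_{\sigma-v}$, of degree $1$.
For $n=4$, transform $0\to L_{\sigma-v}^{-1}\to\P_{2v-\sigma}\to N\to0$. For
$n\geq5$ we have $\deg N<0$, so $\Phi^1(N)$ is locally-free, and it is
$\mu$-stable by Lemma \ref{l:quot}.
\end{proof}

Taking determinants in \eqref{e:str} for $n=2$, we find that $\det V_2=L^{-2}$.
Schemes of length at most $2$ are collinear, so it remains to treat non-collinear
$X$ with $n\geq3$.

\begin{prop}\label{p:wit}
Suppose that $X$ is not collinear. If $n=3$ then $R^1_2(X)$ has finite length. If
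$n\geq4$ then $R^0_2(X)=0$.
\end{prop}
\begin{proof}
Suppose that $R^0_2(X)\neq0$ and that $R^1_2(X)$ is not of finite length. We have
$4=-d(R^0_2(X))+d(R^1_2(X))$, and by Lemmas \ref{l:quot} and \ref{l:sub} both
terms equal $2$. Moreover, $R^0_2(X)$ is a line bundle with ample inverse. By
Lemma \ref{l:curves} it is $L_v^{-1}=\Phi(L_{-v})$ for some $v$. The non-zero map
$R^0_2(X)\to\Phi(L^2\I_X)$ then comes from a non-zero map $L_{-v}\to L^2\I_X$. So
$X\subset D_v$, a contradiction. The ranks in \eqref{e:ch} decide which of the
two alternatives holds.
\end{proof}

The \emph{residual scheme} of $D_v$ in $X$ is defined by the ideal
$(\I_X:\theta_v)$. Its length is $n-|X\cap D_v|$.

\begin{lemma}\label{l:dict}
Suppose that $X$ is not collinear and $n\geq4$. The lines meeting $X$ in length
$n-1$ correspond bijectively to the subsheaves of $R^1_2(X)$ which are degree $0$
line bundles on lines. A line $D_v$ with residual point $p$ corresponds to
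$\P_p|_{D_{v+p}}$.
\end{lemma}
\begin{proof}
By \eqref{e:abel} and Proposition \ref{p:one}(1), a degree $0$ line bundle on a
line has the form $N=\P_p|_{D_{v+p}}=\Phi(L_{-v}\I_p)[1]$ for a unique pair
$(v,p)$. Then
\[\Hom(N,R^1_2(X))=\Hom(L_{-v}\I_p,L^2\I_X)\subset H^0(L_v)=\C\theta_v.\]
This space is non-zero exactly when $\theta_v\I_p\subset\I_X$. As
$X\not\subset D_v$, this says that the residual scheme is $p$. A non-zero map
from $N$ is injective by Lemma \ref{l:tors}.
\end{proof}

\section{$|X|=3$}

\begin{thm}\label{t:Y}
If $Y$ is not collinear, then $S_2(Y)$ is the image $\sigma-Y$ of $Y$ under
$x\mapsto\sigma-x$. In particular, $S_2(Y)\cong Y$. Moreover,
$R^0_2(Y)=L^{-2}\P_{-\sigma}$ and $R^1_2(Y)$ is the dualizing sheaf
$\omega_{\sigma-Y}$.
\end{thm}
\begin{proof}
By Proposition \ref{p:wit}, sequence \eqref{e:str} is a locally-free resolution
of a sheaf of finite length. Determinants give $R^0_2(Y)=L^{-2}\P_{-\sigma}$, and
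then \eqref{e:ch} shows that the length is $3$. The dual sequence resolves
$\mathscr{E}xt^2(R^1_2(Y),\OO)$. This is a quotient of a line bundle, so it is
$\OO_{Y'}$ for some $Y'$ of length $3$. Hence $R^1_2(Y)\cong\omega_{Y'}$, and
$S_2(Y)=Y'$ by the Hilbert-Burch Theorem.

It now suffices to show that the $3\times3$ minors of $V_2\to H_Y$ vanish on
$\sigma-Y$, for every $Y\in\Hilb^3\T$. If $Y=\{p,q,y\}$ is reduced, they vanish
at $\sigma-y=p+q$ by Theorem \ref{t:col}(2), and likewise at the other two
points. Now $\Hilb^3\T$ is smooth and irreducible \cite{Fog}. The family of the
schemes $\sigma-Y$ is finite and flat over it, and \'etale over the dense open
set of reduced $Y$. So the minors vanish on the whole family.
\end{proof}

\section{$|X|=4$}

Call a non-collinear $Z$ \emph{orthocentric} if $h^0(L^2\P_a\I_Z)\geq2$ for
infinitely many $a$. By a \emph{triple} we mean a subscheme of length $3$. A pure
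sheaf on a curve has \emph{rank $1$} if it is generically isomorphic to the
structure sheaf. On a union of two distinct lines, its \emph{restriction type} is
the unordered pair of degrees of its restrictions modulo torsion.

\begin{thm}\label{t:Z}
Suppose that $Z$ is not collinear. Then $D'=S_2(Z)$ belongs to $|L^2\P_\sigma|$,
and it is a Kummer divisor if and only if $Z$ contains a collinear triple. Put
$T=R^1_2(Z)$.
\begin{enumerate}
\item If $Z$ is not orthocentric, then $T$ is pure of rank $1$ and degree $3$ on
$D'$, and $Z$ contains at most two collinear triples. When $D'$ consists of two
distinct lines, the restriction type of $T$ is $(2,1)$ if there is one such
triple and $(1,1)$ if there are two.
\item If $Z$ is orthocentric, then $D'=2B$ for a line $B$, and $T$ is a rank $2$
bundle of degree $1$ on $B$. Every point of $Z$ is residual to a collinear triple.
\end{enumerate}
In particular, a reduced non-collinear $Z$ is orthocentric if and only if all
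four of its triples are collinear.
\end{thm}
\begin{proof}
By Proposition \ref{p:wit}, $T$ is the cokernel of an injection $V_2\to H_Z$ of
rank $4$ bundles. Its determinant defines $D'\in|L^2\P_\sigma|$. So $T$ is a pure
$\OO_{D'}$-module with $\chi(T)=-1=\chi(\OO_{D'})+3$, and its length at the
generic point of a component of $D'$ is the multiplicity of that component. By
Lemma \ref{l:curves}, $D'$ is reduced or is a double line $2B$. Hence $T$ has
rank $1$ unless it is a rank $2$ bundle on $B$. The fibres of $T$ have dimension
$h^0(L^2\P_a\I_Z)$, so the exception is precisely the orthocentric case.

In that case let $z\in Z$. We have
\begin{equation}\label{e:point}
\Hom(\P_z,R^1_2(Z))=\Ext^1(\OO_z,L^2\I_Z)=\Hom(\OO_z,\OO_Z)\neq0.
\end{equation}
A non-zero map $\P_z\to T$ factors through $\P_z|_B$, so Lemma \ref{l:dict}
proves (2).

If $Z$ contains a collinear triple, then $D'$ contains a line by Lemma
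\ref{l:dict}, and what remains of $D'$ has class $\ell$. So $D'$ is a Kummer
divisor. Conversely, suppose that $D'=B_1+B_2$ is a sum of two lines, possibly
equal, and that $T$ has rank $1$. Let $N_j\subset T$ be the subsheaf killed by
the equation of $B_j$. It is a line bundle on $B_j$, and $\deg N_j\leq0$ by Lemma
\ref{l:tors}. The equation of $B_2$ embeds $T/N_2$ in $N_1(B_2)$. So $T/N_2$ is a
line bundle on $B_1$, and from $\chi(T)=-1$ we get
\[1-\deg N_2=\deg(T/N_2)\leq\deg N_1+2.\]
Thus the degrees of the $N_j$ are $0,-1$ or $0,0$. By Lemma \ref{l:dict}, the
collinear triples correspond to those $N_j$ which have degree $0$, so there are
one or two of them. If $B_1\neq B_2$, the restriction type is
$(1-\deg N_2,1-\deg N_1)$.
\end{proof}

\section{General $X$}

In this section $X$ is not collinear and $n\geq5$. Write $R=R^1_2(X)$, so that
$\ch R=(n-4,2\ell,-1)$. Let $S$ be the torsion subsheaf of $R$, and put $F=R/S$.

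\begin{thm}\label{t:tors}
We have $S\neq0$ if and only if one of the following mutually exclusive
conditions holds.
\begin{enumerate}
\item[(a)] A line $D_v$ meets $X$ in length $n-1$, with residual point $p$.
\item[(b)] $n=5$, no length $4$ subscheme of $X$ is collinear, and one of them is
orthocentric.
\item[(c)] $X$ lies on an elliptic curve of degree $2$.
\end{enumerate}
In these cases $F$ is $\mu$-stable and $S$ is a line bundle on a curve $B$, as follows.
\begin{enumerate}
\item[(a)] $B=D_{v+p}$, $S=\P_p|_B$ has degree $0$, and $F=R^1_2(X\cap D_v)$.
\item[(b)] $B$ is a line, $\deg S=-1$, and $F$ is a line bundle of class $\ell$.
\item[(c)] $B$ is an elliptic curve of degree $2$, $\deg S=-1$, and $F$ is locally-free.
\end{enumerate}
We have $S_2(X)=B$, except in case \textup{(a)} with $n=5$, when the ideal of
$S_2(X)$ is $\I_B\cdot\I_{\sigma-p-2v}$.
\end{thm}
\begin{proof}
Suppose that $S\neq0$. By Lemmas \ref{l:curves}, \ref{l:quot} and \ref{l:tors},
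the equation $4=d(S)+d(F)$ forces $d(S)=d(F)=2$. So $F$ is $\mu$-stable, and $S$
is a line bundle on a curve $B$ which is a line or an elliptic curve of degree
$2$. As $c_1(F)^2=(2\ell-B)^2=B^2$, Lemma \ref{l:tors} and \eqref{e:bog} give
\[0\leq-1-\chi(S)=\chi(F)\leq\chi(F^{**})\leq\frac{B^2}{2(n-4)}.\]
This leaves three possibilities.

\smallskip\noindent
\textbf{(a) $B$ is a line and $\deg S=0$.} Lemma \ref{l:dict} gives $D_v$ and
$p$. By Theorem \ref{t:col}, the quotient $R^1_2(X\cap D_v)$ of $R$ is
torsion-free of rank $n-4$, so it is $F$.

\smallskip\noindent
\textbf{(b) $B$ is a line, $\deg S=-1$, $n=5$ and $F=F^{**}$.} By Lemma
\ref{l:dict}, no length $4$ subscheme is collinear. The equation of $B$ defines a
map $R(-B)\to R$ whose image is isomorphic to $F(-B)$, hence to some $\P_w$. Its
cokernel $R|_B$ is an extension of $F|_B$ by $S$, so it has rank $2$ on $B$. As
in \eqref{e:point}, the inclusion $\P_w\to R$ is the transform of the class of an
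extension
\[0\lra L^2\I_X\lra L^2\I_Z\lra\OO_w\lra0\]
with $Z\subset X$. So $R^1_2(Z)=R|_B$, and $Z$ is orthocentric.

\smallskip\noindent
\textbf{(c) $B$ is elliptic, $\deg S=-1$ and $F=F^{**}$.} Now $\hat S$ is a line
bundle of class $\hat B$. By Lemma \ref{l:tors}, $-X$ lies on a divisor of class
$2\ell-\hat B$. This has degree $2$ and square $0$, so it is an elliptic curve.

\smallskip
Conversely, condition (a) gives $S\neq0$ by Lemma \ref{l:dict}. Under (b) or (c)
it suffices to show that $S_2(X)$ is infinite, since a torsion-free sheaf is
locally-free outside a finite set. Under (b), this is the definition of
orthocentric, as $R^0_2(X)=0$. Under (c), let $X$ lie on the elliptic curve $E$.
Then $2\ell-E$ is the class of an elliptic curve $E'$, and the divisors
$E+(E'+t)$ contain $X$ and lie in infinitely many linear systems. Conditions (a)
and (b) exclude each other, and each provides a collinear triple in $X$. This is
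impossible under (c), because $E$ meets every line in length $2$.

Finally, if $F$ is locally-free then locally $R=S\oplus F$, so $S_2(X)=B$. The
only other case is (a) with $n=5$, where $F$ is a twist of $\I_y$ with
$y=\sigma-p-2v$. Near $y$, the sheaf $R$ has a presentation matrix with columns
$(\beta,0,0)$ and $(*,x_1,x_2)$, where $\beta$ generates $\I_B$ and $x_1,x_2$
generate $\I_y$. Its minors generate $\I_B\cdot\I_y$.
\end{proof}

\begin{thm}\label{t:free}
Suppose that $S=0$, so that $S_2(X)$ has the same support as $R^{**}/R$. Let
$\lambda$ be the length of $R^{**}/R$.
\begin{enumerate}
\item If $n=5$, then $S_2(X)$ has length $5$ and $R=L^2\P_\sigma\I_{S_2(X)}$.
\item If $n=6$, then $\lambda\leq3$ and $R$ is $\mu$-semistable.
\item If $n\geq7$, then $\lambda\leq2$. If $n\geq9$ and $\lambda=2$, then some
line meets $X$ in length $n-2$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from $\det R=L^2\P_\sigma$ and $\chi(R)=-1$. In general
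$\chi(R^{**})=\lambda-1$. If $R$ is $\mu$-semistable, \eqref{e:bog} gives
$\lambda-1\leq4/(n-4)$, which implies (2) and (3).

Otherwise consider the Harder-Narasimhan factors of $R^{**}$. The last has degree
at least $2$, by Lemma \ref{l:quot} applied to the image of $R$ in it. So all the
degrees are positive, and they are $(2,2)$, $(1,3)$ or $(1,1,2)$. As the slopes
decrease, the last factor has rank at least $2$, $4$ or $5$ respectively. In
particular $n\geq7$. By \eqref{e:bog} every factor has $\chi\leq0$, except that
the first may be a line bundle $L_b$, with $\chi=1$. So $\lambda\leq2$.

If $\lambda=2$ then $L_b$ does occur, and $L_b\I_{Q'}\subset R$ for some $Q'$ of
length $2$. By Proposition \ref{p:one}(3), this inclusion transforms into a
non-zero map $L_c\I_Q\to L^2\I_{-X}$, for some $c$ and $Q$. So some line meets
$X$ in length at least $n-2$, and Theorem \ref{t:tors} rules out a greater
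length.
\end{proof}

This completes the classification.

\begin{note}\label{n:corr}
Our statements differ from those of \cite{Mac} in the following ways.
\begin{enumerate}
\item Case (c) is absent there. If $\T$ contains an elliptic curve $E$ of degree
$2$, then $E+E'$ is a reducible divisor of class $2\ell$ which is not Kummer,
contrary to \cite[Lemma 2.2]{Mac}. The case does not arise on other surfaces.
\item The first table of \cite{Mac} has $\OO_{S_2(Y)}$ in place of
$\omega_{S_2(Y)}$. These differ when $\I_Y=\I_p^2$.
\item The rank $2$ sheaves of Theorem \ref{t:Z}(2) are absent there, but they do
occur. For general $a,b,c\in D$, the four triples of $Z=\{0,a+b,b+c,c+a\}$ lie on
the distinct lines $D_a$, $D_b$, $D_c$ and $D_{a+b+c}$. This is the analogue of
Johnson's theorem on three equal circles, and it explains the word orthocentric.
\item In place of (b), \cite[Theorem 9.2(4)]{Mac} requires every $Z\subset W$ to
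be non-collinear and to contain a unique collinear triple. The same criterion
appears in \cite{LR}. No reduced $W$ satisfies it, since $W$ has five subsets $Z$
and each triple lies in exactly two of them. Yet the $Z$ of (3) together with a
general point is reduced and satisfies (b).
\item The second table of \cite{Mac} omits the point $\sigma-p-2v$ in case (a)
with $n=5$. It also allows $S_2(X)$ to consist of two points only for $n\leq8$.
However, if $X$ consists of $n-2\geq4$ points of $D_v$ and a general $Q$, then
$S=0$ and $S_2(X)$ contains both points of $v+S_1(Q)$.
\item The bounds of \cite[Theorem 10.2]{Mac} concern $\lambda$, as in the proof
given there. The determinantal scheme can be longer. If $X$ is the base scheme of
a general pencil in $|L^2|$, the Koszul complex gives $R^{**}/R=\OO_0^{\oplus2}$,
and $S_2(X)$ has ideal $\I_0^2$.
\end{enumerate}
\end{note}

\section{Applications}

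Our first application uses only section two.

\begin{thm}\label{t:g13}
Let $D'\subset\T$ be an integral curve of class $2\ell$, and let $T$ be a
torsion-free sheaf of rank $1$ and degree at most $3$ on $D'$. Then
$h^0(T)\leq1$. In particular, $D'$ has no $g^1_3$.
\end{thm}
\begin{proof}
Suppose that $T$ has independent sections $s_1,s_2$. Replacing $T$ by the
subsheaf they generate, we obtain an exact sequence
\[0\lra G\lra L\oplus L\lra TL\lra0.\]
As $T$ is pure, $G$ is a rank $2$ bundle. It has $c_1(G)=0$ and
$\chi(G)=2-\deg T\geq-1$. A section of $G\P_a$ is a pair
$(t_1\theta_a,t_2\theta_a)$ with $t_j\in\C$ and $\theta_a(t_1s_1+t_2s_2)=0$.
Since $\theta_a$ does not vanish identically on $D'$, this forces $t_1=t_2=0$. So
$H^0(G\P_a)=0$ for all $a$. As $G^*\cong G\otimes(\det G)^{-1}$ and
$\det G\in\Pic^0\T$, Serre duality gives $H^2(G\P_a)=0$ for all $a$ as well.
Hence $\Phi(G)[1]$ is a vector bundle with Chern character $(-\chi(G),0,-2)$. But
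a vector bundle of rank at most $1$ with $c_1=0$ has $\chi=0$.
\end{proof}

\begin{note}\label{n:g13}
\leavevmode
\begin{enumerate}
\item The smooth case is the first assertion of \cite[Theorem 12.1]{Mac}. Its
second assertion is that some singular irreducible members of $|2\ell|$ carry a
family of $g^1_3$'s. Theorem \ref{t:g13} shows that no integral member does.
\item The statement in \cite{Mac} speaks of any smooth genus $5$ curve on $\T$,
while its proof treats the class $2\ell$. In Picard number one these are the
same, by adjunction. In general the class must be specified. For $k\geq6$,
consider surfaces whose N\'eron-Severi group has a basis $\ell,m$ with
$\ell^2=2$, $\ell\cdot m=k$ and $m^2=8$. They contain no elliptic curves, as
$k^2-16$ is not a square. The pairs $(\T,m)$ are the very general points of
infinitely many surfaces in the moduli threefold of $(1,4)$-polarized abelian
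surfaces, so they are Zariski dense. A general point of that threefold contains a
smooth hyperelliptic curve of genus $5$ \cite{BO}, and such a curve has $g^1_3$'s
with a base point.
\end{enumerate}
\end{note}

We also recover the locus of singular divisors from \cite[Theorem 12.2]{Mac}. We
do not pursue the count of nodes given there.

\begin{cor}
A divisor in $|L^2|$ is singular if and only if it is a Kummer divisor or passes
through one of the sixteen points $x$ with $2x=0$.
\end{cor}
\begin{proof}
Kummer divisors are singular. The divisors singular at $x$ are those containing
the scheme $Y$ with ideal $\I_x^2$. Lines are smooth, so $Y$ is not collinear,
and by Theorem \ref{t:Y} the scheme $S_2(Y)$ is supported at $2x$. If $2x\neq0$
then $h^0(L^2\I_Y)=1$. The unique divisor is then $D_u+D_{-u}$, where $D_u$ is a
line through $x$ and $-x$. If $2x=0$ then the fibre of $\omega_{\sigma-Y}$ at $0$
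has dimension $2$. So $h^0(L^2\I_Y)=3=h^0(L^2\I_x)$, and every divisor through
$x$ is singular there.
\end{proof}

\section*{Appendix}

The first table records Proposition \ref{p:one} and Theorem \ref{t:col}, for
$X\subset D_v$.

\begin{center}\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|l|l|}
\hline
$n$&$S_1(X)$&$S_2(X)$&$R^0_2$&$R^1_2$\\
\hline
$1$&$D_p$&$\varnothing$&$\mu$-stable of rank $3$&$0$\\
$2$&length $2$&$\{\sigma\}$&extension of $L_{\sigma-v}^{-1}$ by $L_v^{-1}$&$\OO_\sigma$\\
$3$&$\{v\}$&$D_{\sigma-v}$&$L_v^{-1}$&degree $1$ on $D_{\sigma-v}$\\
$4$&$\{v\}$&$\{\sigma-2v\}$&$L_v^{-1}$&$L_{\sigma-v}\I_{\sigma-2v}$\\
$\geq5$&$\{v\}$&$\varnothing$&$L_v^{-1}$&$\mu$-stable bundle of rank $n-3$\\
\hline
\end{tabular}
\end{center}

The second records Theorems \ref{t:Y}, \ref{t:Z}, \ref{t:tors} and \ref{t:free},
for non-collinear $X$. Here $S_1(X)=\varnothing$, and $R^0_2(X)$ is
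$L^{-2}\P_{-\sigma}$ for $n=3$ and zero for $n\geq4$.

\begin{center}\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|l|}
\hline
$n$&case&$S_2(X)$&$R^1_2$\\
\hline
$3$&&$\sigma-X$&$\omega_{\sigma-X}$\\
$4$&not orthocentric&$D'\in|L^2\P_\sigma|$&rank $1$, degree $3$ on $D'$\\
$4$&orthocentric&a double line $2B$&rank $2$, degree $1$ on $B$\\
$5$&(a)&$D_{v+p}$ and $\sigma-p-2v$&torsion of degree $0$\\
$\geq6$&(a)&$D_{v+p}$&torsion of degree $0$\\
$5$&(b)&a line&torsion of degree $-1$\\
$\geq5$&(c)&an elliptic curve&torsion of degree $-1$\\
$5$&otherwise&length $5$&$L^2\P_\sigma\I_{S_2(X)}$\\
$6$&otherwise&at most $3$ points&$\mu$-semistable, $\lambda\leq3$\\
$\geq7$&otherwise&at most $2$ points&torsion-free, $\lambda\leq2$\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{BL} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, 2nd
ed., Springer, 2004.
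\bibitem{BO} P.~Bor\'owka and A.~Ortega, \emph{Hyperelliptic curves on
$(1,4)$-polarised abelian surfaces}, Math. Z. \textbf{292} (2019), 193--209.
\bibitem{BvB} P.~J.~Braam and P.~van Baal, \emph{Nahm's transformation for
instantons}, Comm. Math. Phys. \textbf{122} (1989), 267--280.
\bibitem{Fog} J.~Fogarty, \emph{Algebraic families on an algebraic surface},
Amer. J. Math. \textbf{90} (1968), 511--521.
\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of
sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem{LR} M.~Lahoz and A.~Rojas, \emph{Chern degree functions},
arXiv:2105.03263.
\bibitem{Laz} R.~Lazarsfeld, \emph{Brill-Noether-Petri without degenerations},
J. Differential Geom. \textbf{23} (1986), 299--307.
\bibitem{Mac} A.~Maciocia, \emph{A Fourier-Mukai approach to the enumerative
geometry of principally polarized abelian surfaces}, arXiv:1107.2549.
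\bibitem{MM} A.~Maciocia and C.~Meachan, \emph{Rank one Bridgeland stable moduli
spaces on a principally polarized abelian surface}, arXiv:1107.5304.
\bibitem{MukDual} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its
application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.
\bibitem{MukFF} S.~Mukai, \emph{Fourier functor and its application to the moduli
of bundles on an abelian variety}, Adv. Stud. Pure Math. \textbf{10} (1987),
515--550.
\bibitem{Yosh} K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian
surfaces}, Math. Ann. \textbf{321} (2001), 817--884.
\end{thebibliography}

\end{document}
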